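# Fluctuations of the number of loops in correlated scale-free networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the lengths $L$ for which the number of loops in a correlated hidden variable network is close to its ensemble average. The logarithm of the normalized second moment is comparable to one explicit function of the hidden variables. When this function diverges, a typical network has far fewer loops than the average. In scale-free networks of size $N$ and exponent $\gamma$, self-averaging ends at $L\sim N^{(3-\gamma)/2}$ for $2<\gamma<3$, at $N^{(\gamma-3)/(\gamma-2)}$ for $3<\gamma<4$, and at $N^{1/2}$ for $\gamma>4$. For bounded correlations we also find the limit distribution at the threshold. It is log-normal except for $3<\gamma<4$, where it is generated by a Poisson process of paths between hubs.

## I. INTRODUCTION

Loops measure how many alternative routes a network offers, and their statistics are a standard probe of networks with degree distribution $P(k)\sim k^{-\gamma}$. Bianconi and Marsili evaluated the average number $\langle\mathcal N_L\rangle$ of loops of length $L$ by a saddle point method, first in uncorrelated ensembles [1] and then in two-vertex correlated ones [2]. They warned that this average may be dominated by rare networks. They expected $\langle\mathcal N_L^2\rangle/\langle\mathcal N_L\rangle^2$ to be bounded for small loops when $\gamma<3$, and left the fluctuations open.

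Later work concerns mainly the two ends of the range of lengths. For fixed $L$, the count is asymptotically Poisson when the degrees have light enough tails [3,4], and its mean is known for $\gamma<3$ with the natural cutoff [5]. For $L$ proportional to $N$, the cavity calculation of Marinari and Semerjian [6] predicts a typical count exponentially smaller than the average. Hamilton cycles and some other spanning subgraphs of Erdős–Rényi graphs of large degree have log-normal counts [7,8].

For intermediate lengths, the closest result is due to Massoulié, Stephan and Towsley [9]. Their detection threshold for a planted path says that the number of paths of length $L$ in a sparse supercritical Erdős–Rényi graph is self-averaging for $L\ll\sqrt N$ and not for $L\gg\sqrt N$. It concerns identical nodes and gives no distribution at the threshold.

Here we study the ratio
$$W=\mathcal N_L/\langle\mathcal N_L\rangle$$
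in correlated ensembles, for lengths up to a small fraction of $N$. We prove that $\ln\langle W^2\rangle$ has the order of an explicit quantity $\Delta^2$, that $W\to1$ when $\Delta\to0$, and that $W\to0$ when $\Delta\to\infty$. For $\Delta$ of order one we obtain the limit law of $W$ in terms of the saddle point of Ref. [2]. Table I gives the resulting threshold length $L^*$ in scale-free networks.

| $\gamma$ | $L^*$ | order of $\Delta^2$ for $L\ge L^*$ | law of $W$ for $L\asymp L^*$ |
|---|---|---|---|
| $2<\gamma<3$ | $N^{(3-\gamma)/2}$ | $(L/L^*)^{2/(\gamma-1)}$ | log-normal |
| $\gamma=3$ | $\ln^3N$ | $L/\ln^3(N/L)$ | log-normal |
| $3<\gamma<4$ | $N^{(\gamma-3)/(\gamma-2)}$ | $L^{\gamma-2}N^{3-\gamma}$ | not log-normal |
| $\gamma=4$ | $\sqrt N/\ln N$ | $L^2\ln^2(N/L)/N$ | log-normal |
| $\gamma>4$ | $\sqrt N$ | $L^2/N$ | log-normal |

*Table I. The end of self-averaging. The first row refers to the structural cutoff; its threshold $L^*$ also holds with the natural cutoff.*

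We borrow three tools: the orthogonal expansion of subgraph counts [7], the change of measure bound on fractional moments [10,11], and an approximate form of the Georgii–Nguyen–Zessin identity [12].

Section II explains the thresholds informally. Section III proves the general results, Sec. IV applies them to scale-free networks, and Sec. V concludes.

## II. THE EFFECT OF A SINGLE LINK ON THE NUMBER OF LOOPS

This section is only a guide and is not used in the proofs.

Let a link $e$ have probability $r_e$, and let the loops through it carry a fraction $\pi(e)$ of $\langle\mathcal N_L\rangle$. This link contributes $\pi(e)^2(1-r_e)/r_e$ to the variance of $W$.

Suppose that $r_{ij}$ is of order $w_iw_j$. A loop then visits node $v$ with a probability $\hat p_v$ that grows like $Lw_v^2$ until it saturates at one. Two visited nodes are consecutive with probability about $2/L$. Summing over links gives a variance of order
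$$\Big(L^{-1}\sum_v\hat p_v^2/w_v\Big)^2 .$$

For $\gamma>4$ ordinary nodes dominate this sum. For $\gamma<4$ it is dominated by the hubs that are just saturated. When $3<\gamma<4$ there are about $\sqrt L$ such hubs at the threshold, and any two are linked with probability about $1/L$. Only a bounded number of these links exist, and each multiplies $\mathcal N_L$ by a finite factor. One should therefore not expect $\ln W$ to be Gaussian in this range.

## III. FLUCTUATIONS IN THE CORRELATED HIDDEN VARIABLE ENSEMBLE

We keep the hidden variables $q_1\ge\dots\ge q_N>0$ fixed and put $w_i=q_i/\sqrt N$. Each link $e=ij$ is present ($A_e=1$) independently, with probability
$$r_{ij}=\theta_{ij}w_iw_j .$$
The symmetric matrix $\theta$ carries the correlations. It may depend on $N$ and needs no regularity. Its diagonal enters only matrix products.

Let $3\le L\le N/2$, $M_n=\sum_{v>n}w_v^2$ and $M=M_L$. We assume the following for a constant $K\ge2$, with $\rho=1+1/K$.

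- **(A1)** $K^{-1}\le\theta_{ij}\le K$ and $r_{ij}\le1-1/K$.
- **(A2)** $w_j\ge w_i/K$ whenever $i\le j\le2i$.
- **(A3)** There is a vector $f$ with $K^{-1}\le f_v/w_v\le K$ such that $\sum_{j\notin U}r_{ij}f_j\ge\rho f_i$ for all $i$ and all node sets $U$ with $|U|\le L$.

Condition (A3) says that the network stays supercritical after any $L$ nodes are deleted. Constants $c,C$, and those implied by $O(\cdot)$ and $\asymp$, depend only on $K$ and on quantities declared fixed.

From (A3) we have $M\ge K^{-3}$. From (A2) and $M\ge Lw_{2L}^2$ we have, for fixed $0<\delta\le1$,
$$Lw_{\lfloor\delta L\rfloor+1}^2\le CM,\qquad M_{\lfloor\delta L\rfloor}\le CM. \tag{1}$$
Define
$$\hat p_v=\min\Big(1,\frac{Lw_v^2}{M}\Big),\qquad \alpha_v=\frac{\hat p_v}{\sqrt L\,w_v},\qquad \Delta=\sum_vw_v\alpha_v^2=\frac1L\sum_v\frac{\hat p_v^2}{w_v}. \tag{2}$$
Note that $\alpha_v^2\le1/M$.

### A. The annealed loop

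For a set $F$ of links write $r(F)=\prod_{e\in F}r_e$. Let $X=(X_1,\dots,X_L)$ be a cyclic sequence of distinct nodes, drawn with probability $\pi$ proportional to $r(X)$. We write $\mathbb E$ for expectation under $\pi$, and $\pi(F)$ for the probability that $X$ contains $F$. A *slot* of length $k$ is a run of $k+1$ consecutive positions.

We use two moves. Substituting an unused node $v$ for a node $u$ multiplies $r(X)$ by $w_v^2/w_u^2$, up to a factor $K^{\pm4}$. Transposing two positions changes $r(X)$ by a factor at most $K^8$.

*Nodes.* For distinct positions $a_1,\dots,a_j$,
$$\pi(X_{a_1}=v_1,\dots,X_{a_j}=v_j)\le\prod_{i\le j}\frac{C\hat p_{v_i}}L . \tag{3}$$
Indeed, given all other positions, $X_a=v$ has probability at most $K^4w_v^2/M$. This disposes of the nodes with $\hat p_v<1$. For the others, suppose that $i$ positions are already prescribed. Transposing $a$ with the free positions bounds the conditional probability of $X_a=v$ by $K^8/(L-i)$. Now use $L!/(L-j)!\ge(L/e)^j$.

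*Paths.* Fix the nodes at all positions outside the interior of a slot of length $k$, and let $s,t$ be its ends. Build a self-avoiding path from $s$ to $t$ one node at a time. Apply (A3) at each of the first $k-1$ steps, and $r_{vt}\ge f_vw_t/K^2$ at the last. The allowed paths then have total weight at least $K^{-3}\rho^{k-1}w_sw_t$. Hence
$$\pi(\text{the slot reads }P\mid\text{the rest})\le C\rho^{-k}\frac{r(P)}{w_sw_t}. \tag{4}$$
The same construction with $t=s$ gives
$$\langle\mathcal N_L\rangle\ge c\,\rho^LM_0/L. \tag{5}$$

*Links.* We next prove, from (A1) and (A2) alone, that
$$\pi(ij)\ge c\,\hat p_i\hat p_j/L\qquad(i\ne j). \tag{6}$$

Let $R=\sum_{v\notin X}w_v^2$. Substituting $v$ at each of the $L$ positions gives $Lw_v^2\,\pi(v\notin X)\le K^4\,\mathbb ER$. Use this for $v\le n=\lfloor L/2K^4\rfloor$. It gives $\mathbb ER\le\frac12\mathbb ER+M_n$, so $\mathbb ER\le CM$ by (1). Rotation invariance gives $\pi(X_a\le L/10)\le1/10$. Thus, for a large constant $C_1$, the event
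$$\mathcal E=\{R+w_{X_1}^2+w_{X_2}^2\le C_1M\}$$
has probability at least $1/2$.

For $X\in\mathcal E$, bring $i$ to position 1, by a transposition if $i\in X$ and by a substitution otherwise. An image $X'$ has at most $L$ preimages of the first kind. If it has one of the second kind, then $R(X')\le C_1M$. Its preimages therefore have total probability at most
$$(K^8L+K^4C_1M/w_i^2)\,\pi(X')\le CL\,\pi(X')/\hat p_i .$$
Every image satisfies $R+w_{X_2}^2\le C_1M$, so we can bring $j$ to position 2 in the same way. Hence $\pi(X_1=i,X_2=j)\ge c\hat p_i\hat p_j/L^2$. Multiplying by $2L$ gives (6).

### B. Second and fractional moments

Put $\chi_F=\prod_{e\in F}(A_e-r_e)$. These variables are orthogonal. Expanding the indicator of each loop gives
$$W=\sum_F\frac{\pi(F)}{r(F)}\chi_F,\qquad \langle W^2\rangle=\sum_F\pi(F)^2\prod_{e\in F}\frac{1-r_e}{r_e}. \tag{7}$$
The sets $F$ that are whole loops contribute at most $1/\langle\mathcal N_L\rangle$ to $\langle W^2\rangle$. Every other $F$ is a *forest*, by which we mean a union of node-disjoint paths. We write $|F|$ for its number of links.

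Each component $P$, with ends $s,t$, can be placed on $X$ in $2L$ ways. Applying (4) to the interiors and then (3) to the ends gives
$$\frac{\pi(F)}{r(F)}\le\prod_{P}C\rho^{-|P|}\alpha_s\alpha_t .$$
Use this for one of the two factors $\pi(F)$ in (7), and write the other as an expectation over $X$. The forests contained in $X$ correspond to sets of disjoint slots, and there are $L$ slots of each length. By (3), the product of $\alpha$ over the ends of $m$ disjoint slots has expectation at most
$$\Big(C\sum_v\hat p_v\alpha_v/L\Big)^{2m}=(C^2\Delta^2/L)^m .$$
Therefore
$$\sum_{\text{forests }F}\rho^{|F|/2}\,\frac{\pi(F)^2}{r(F)}\le\sum_{m\ge0}\frac1{m!}\Big(C\Delta^2\sum_{k\ge1}\rho^{-k/2}\Big)^m\le e^{C\Delta^2}. \tag{8}$$

For the opposite direction, thin the links to $r_e'=r_e(1-\epsilon_e)$ with $0\le\epsilon_e\le1/2$, and let $\langle\cdot\rangle'$ be the new average. The Cauchy–Schwarz inequality gives
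$$\langle\sqrt W\rangle^2\le\langle W\rangle'\prod_e\Big(1+\frac{(r_e-r_e')^2}{r_e'(1-r_e')}\Big).$$
Let $\pi_u$ be the annealed law for the probabilities $r_e(1-u\epsilon_e)$. The derivative in $u$ of the logarithm of the mean loop count is $-\sum_e\epsilon_e\pi_u(e)/(1-u\epsilon_e)$. If only links with $r_e\le1-1/K$ are thinned, it follows that
$$2\ln\langle\sqrt W\rangle\le-\int_0^1\sum_e\epsilon_e\pi_u(e)\,du+2K\sum_er_e\epsilon_e^2 . \tag{9}$$

Choose $\epsilon_{ij}=\eta\alpha_i\alpha_j\le\eta/M$, with $\eta$ a small constant. The thinned ensembles satisfy (A1) with $2K$ in place of $K$, so (6) holds for every $\pi_u$. The right side of (9) is then at most
$$(-c\eta+2K^2\eta^2)\sum_{i<j}w_i\alpha_i^2\,w_j\alpha_j^2 .$$
By (A2), consecutive terms $w_v\alpha_v^2$ are comparable, so the last sum is at least $c\Delta^2$. Finally, Hölder's inequality gives $1=\langle W\rangle\le\langle\sqrt W\rangle^{2/3}\langle W^2\rangle^{1/3}$. We have proved the following.

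**Theorem 1.** *Under (A1)–(A3),*
$$e^{c\Delta^2}\le\langle W^2\rangle\le e^{C\Delta^2}+\frac1{\langle\mathcal N_L\rangle},\qquad\langle\sqrt W\rangle\le e^{-c\Delta^2}. \tag{10}$$
*If $\langle\mathcal N_L\rangle\to\infty$, then $W\to1$ in probability if and only if $\Delta\to0$. If $\Delta\to\infty$, then $W\le e^{-c\Delta^2}$ with probability tending to one.*

The "only if" part holds because $\sqrt W$ is uniformly integrable. By (5), $\langle\mathcal N_L\rangle\to\infty$ whenever $L\to\infty$ or $M_0\to\infty$.

### C. Loops passing through given paths

To find the law of $W$ we need $\pi(F)$ to leading order. In this subsection and the next we also assume

- **(B)** $L\to\infty$, $M_0\le KM$ and $w_1^2=o(M)$.

The answer involves the saddle point equations of Ref. [2]. After rescaling, they read
$$\Lambda S_i=\sum_jr_{ij}g_jS_j,\qquad g_i=\frac1{1+S_i^2},\qquad\sum_i(1-g_i)=L. \tag{11}$$
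We put $p_i=1-g_i$, $h_i=g_iS_i$ and $\omega_i=w_i\sqrt{L/M}$.

*Maximal eigenvectors.* For a nonzero $y\in[0,1]^N$, define $\lambda(y)$ and the positive vector $S(y)$ by
$$\sum_jr_{ij}y_jS_j=\lambda S_i,\qquad\sum_jy_jS_j^2=L .$$
By (A1), $S_v/w_v$ is independent of $v$ up to a factor $K^2$. Call $y$ *admissible* if $\sum_vy_vw_v^2\ge cM$. In that case $\lambda\asymp M$ and $S_v\asymp\omega_v$.

The Markov matrix $Q_{ij}=r_{ij}y_jS_j/\lambda S_i$ has stationary law $\nu_j=y_jS_j^2/L$, and $Q_{ij}\asymp\nu_j$. By Doeblin's argument, $Q$ contracts functions of mean zero in $L^1(\nu)$ by a fixed factor $\delta<1$, and $Q^n_{ij}=\nu_j(1+O(\delta^n))$. Equivalently,
$$[(r\,\mathrm{diag}\,y)^nr]_{ij}=\lambda^{n+1}\frac{S_iS_j}L\,(1+O(\delta^n)). \tag{12}$$

These eigenvectors are stable. Let $y$ be admissible, $T_v\asymp\omega_v$ and $\lambda'\asymp M$, and suppose that
$$\sum_jr_{ij}y_jT_j=\lambda'T_i(1+\epsilon_i),\qquad\sum_jy_jT_j^2=L(1+\epsilon_0).$$
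With $\eta=|\epsilon_0|+\sum_iw_i^2|\epsilon_i|/M$, we claim that
$$\lambda'/\lambda(y)=1+O(\eta),\qquad T_i/S_i(y)=1+O(\eta+|\epsilon_i|). \tag{13}$$
The function $\phi=T/S(y)$ satisfies $Q\phi=(\lambda'/\lambda)(1+\epsilon)\phi$. Averaging against $\nu$ gives the first claim. Then $\|Q\phi-\phi\|_1=O(\eta)$, so by contraction $\phi$ is within $O(\eta)$ of a constant in $L^1(\nu)$. The normalization makes this constant $1+O(\eta)$. Hence $Q\phi=1+O(\eta)$ uniformly, which gives the second claim.

In particular, a change of $y$ with $\sum_vw_v^2|y_v-y_v'|\le\eta M$ changes $\lambda$ and every $S_i$ by a factor $1+O(\eta)$.

Equations (11) have a positive solution. On the set $\{p\in[0,1]^N:\sum p_v=L\}$, map $p$ to $zS_v^2/(1+zS_v^2)$, where $S=S(1-p)$ and $z$ makes the sum equal to $L$. Brouwer's theorem gives a fixed point.

Fix any positive solution. Since $\sum p_v=L$, some $v\le2L$ has $S_v\le1$. By (A2), $g_v\ge c$ for all $v>L$. So $g$ is admissible and $(\Lambda,S)=(\lambda(g),S(g))$. Also, $p$ is a convex combination of indicators of sets of size $L$, so (A3) gives $\Lambda\ge\rho$.

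*Resampling.* For a set $U$ of at most $L$ nodes, let $\lambda^U,S^U$ correspond to $y=1-\mathbf 1_U$. For a path $P$ with ends $s,t$, and for a single node $v$, put
$$B^U(P)=2r(P)S_s^US_t^U(\lambda^U)^{-|P|},\qquad B^U(v)=(S_v^U)^2 .$$
Let $\varphi(U)$ be any product of boundedly many factors $(\lambda^U)^{\pm1}$, $(S_v^U)^{\pm1}$ and $(1+(S_v^U)^2)^{-1}$.

Let $P$ be a path or a node, $F$ a family of paths and nodes, and $D$ a set of nodes, all disjoint and of bounded total size. Put $\mathcal E=\{F\subset X,\ D\cap X=\emptyset\}$. We claim that, uniformly,
$$\mathbb E[\varphi(X);\,P\subset X,\ \mathcal E]=(1+o(1))\,\mathbb E[\varphi(X)B^X(P);\,P\cap X=\emptyset,\ \mathcal E]. \tag{14}$$

Choose $n\to\infty$ with $n=o(L)$ and $n^2w_1^2=o(M)$. Fix a slot for $P$ and extend it by $n$ positions on each side to form a window. We may add to $\mathcal E$ the condition that no node of $F$ lies in the window. On the right of (14) this costs a factor $1-O(n/L)$, by rotation invariance. On the left the cost is the same. Indeed, cutting out $P$ and inserting it into any link outside $F$ changes the weight by a bounded factor and leaves $\varphi$ unchanged. Only $O(n)$ of these $L-O(1)$ places are near $F$.

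Now condition on the positions outside the window, and let $U$ be their node set. If $U$ meets $P$ or $D$, both sides vanish. Otherwise the window holds a walk outside $U$, weighted by $r$ and conditioned to be self-avoiding. Without that conditioning, (12) shows that the slot reads $P$, in a given direction, with probability
$$(1+o(1))\,r(P)S_s^US_t^U(\lambda^U)^{-|P|}/L .$$
Given all other entries, each entry of the walk equals a given node with probability $O(w_1^2/M)$. So with probability $1-o(1)$ the walk is self-avoiding and misses $D$ and $P$. Conditionally on the slot reading $P$, it is likewise self-avoiding and misses $D$ with probability $1-o(1)$.

By (13), $\varphi$ and $B$ differ between $U$ and $X$ by a factor $1+o(1)$. Summing over the $2L$ placements of a path, or the $L$ placements of a node, proves (14).

*Concentration.* Condition on $D\cap X=\emptyset$, with $D$ of bounded size. Write $\tilde\lambda=\lambda^X$ and $\tilde S=S^X$, and define $\tilde g,\tilde p,\tilde h$ from $\tilde S$ as above. Since $\tilde S_v\asymp\omega_v$, the vector $\tilde g$ is admissible by (1). Let $I_v$ indicate $v\in X$, and put $\xi_v=I_v-(1-I_v)\tilde S_v^2$. Then $\tilde g_v-(1-I_v)=\tilde g_v\xi_v$, and so
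$$\sum_jr_{ij}\tilde g_j\tilde S_j=\tilde\lambda\tilde S_i(1+\epsilon_i),\qquad\epsilon_i=\sum_jc_{ij}\xi_j,\qquad c_{ij}=\frac{r_{ij}\tilde g_j\tilde S_j}{\tilde\lambda\tilde S_i}. \tag{15}$$
Here $1+\epsilon_i\asymp1$, $c_{ij}\le C/L$ and $|c_{ij}\xi_j|\le Cw_j^2/M$.

By (B), the nodes of $D$ and the diagonal terms contribute $o(1)$ to $\mathbb E\epsilon_i^2$. For distinct $j,j'\notin D$, expand $\mathbb E[c_{ij}c_{ij'}\xi_j\xi_{j'}]$ into four terms. By (14) each equals $\pm(1+o(1))\,\mathbb E[c_{ij}c_{ij'}I_jI_{j'}]$, with two of each sign. Since $\sum_jc_{ij}I_j\le C$, we get $\mathbb E\epsilon_i^2\to0$ uniformly in $i$.

Thus $\eta=\sum_iw_i^2|\epsilon_i|/M\to0$ in probability. The symmetry of $r$ also gives
$$\sum_j\tilde p_j-L=\sum_i(1-I_i)\tilde S_i^2\epsilon_i=O(L\eta).$$

To compare $\tilde g$ with $g$, use $J(x,y)=(x-y)\ln(x/y)$. This function is convex and homogeneous, hence subadditive. The symmetric matrices $x_{ij}=h_ir_{ij}h_j/\Lambda$ and $\tilde x_{ij}=\tilde h_ir_{ij}\tilde h_j/\tilde\lambda$ have row sums $p_i$ and $\tilde p_i(1+\epsilon_i)$. All ratios of corresponding quantities are bounded above and below. Therefore
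$$\sum_i(\tilde p_i-p_i)\ln\frac{\tilde h_i^2}{h_i^2}+O(L\eta)=\sum_{i,j}J(\tilde x_{ij},x_{ij})\ge\sum_iJ(\tilde p_i,p_i)-O(L\eta).$$
Because $h^2=pg$, this says that $\sum_iJ(\tilde g_i,g_i)\le CL\eta$.

We have $J(\tilde g_i,g_i)\asymp(\tilde g_i-g_i)^2/g_i$ and $\sum_iw_i^4g_i\le CM^2/L$. The Cauchy–Schwarz inequality now gives $\sum_iw_i^2|\tilde g_i-g_i|\le CM\sqrt\eta$. Apply (13), first to (15) and then to the change from $\tilde g$ to $g$. We obtain $\tilde\lambda/\Lambda\to1$ and $\tilde S_i/S_i\to1$ in probability, uniformly in $i$ and $D$. These ratios are bounded above and below, so their products also converge in mean.

Let $D$ be the node set of a forest $F$ of bounded size. Repeated use of (14) gives
$$\pi(F)=(1+o(1))\,\pi(X\cap D=\emptyset)\prod_P2r(P)S_sS_t\Lambda^{-|P|}.$$
In the same way, for $D'\subseteq D$,
$$\pi(X\cap D=D')=(1+o(1))\,\pi(X\cap D=\emptyset)\prod_{v\in D'}S_v^2 .$$
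Summing over $D'$ shows that $\pi(X\cap D=\emptyset)=(1+o(1))\prod_{v\in D}g_v$. This proves the next result.

**Theorem 2.** *Under (A1)–(A3) and (B), uniformly over forests of bounded size,*
$$\frac{\pi(F)}{r(F)}=(1+o(1))\prod_P\beta_P,\qquad\beta_P=2\Lambda^{-|P|}S_sS_t\prod_{v\in P}g_v , \tag{16}$$
*where $P$ runs over the components of $F$ and $s,t$ are the ends of $P$.*

### D. The limit distribution

Assume now that $\Delta=O(1)$. Define a measure by summing over all paths on the $N$ nodes:
$$\mu_N=\sum_P\beta_P^2\prod_{e\in P}r_e(1-r_e)\;\delta_{\beta_P}. \tag{17}$$
It is supported in $[0,1/2]$, because $\beta_P\le2h_sh_t\Lambda^{-|P|}$ and $h_v\le1/2$. By (12), the paths of length $k$ with ends $s,t$ contribute a mass at most
$$C\Lambda^{-k}h_s^2S_s\,h_t^2S_t/L. \tag{18}$$
Since $h_v\asymp\sqrt M\alpha_v$, all paths of length $k$ contribute at most $C\rho^{-k}\Delta^2$. Single links contribute at least $c\Delta^2$. So $\mu_N$ has total mass of order $\Delta^2$.

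Suppose that $\mu_N\to\mu$ weakly. Passing to a subsequence, we may assume that $M$ is bounded or tends to infinity. We may also assume that, for every $k$, the part of $\mu_N$ due to paths of length at most $k$ has a limit $\mu^k$. Then $\mu^k\to\mu$ as $k\to\infty$.

Fix $k$ and consider only paths of length at most $k$. Put $Y_P=\beta_P\chi_P$. Let $U_m$ be the sum of $\prod Y_P$ over sets of $m$ node-disjoint paths. By (5), (7), (8) and (16),
$$\limsup_N\Big\langle\Big(W-\sum_{m\le k}U_m\Big)^2\Big\rangle\le C\rho^{-k/2}, \tag{19}$$
with $C$ independent of $k$.

*Clusters.* Consider a fixed number of paths $P_1,\dots,P_n$ with connected union $H$. The mean $\langle\prod_aY_{P_a}\rangle$ vanishes unless every link of $H$ is covered at least twice. In that case its absolute value is at most $r(H)\prod_a\beta_{P_a}$.

Let $d_v$ be the degree of $v$ in $H$, and let $j_v$ be the number of paths that end at $v$. We have $\sum_a|P_a|\ge\sum_vd_v$ and $\Lambda\asymp M\ge c$. The sum over all labellings of a given pattern is therefore at most
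$$C\prod_{v\in H}\Gamma(d_v,j_v),\qquad\Gamma(d,j)=M^{-d}\sum_iw_i^dh_i^j .$$
There are four kinds of node.

- A leaf has $j\ge2$, and $\Gamma\le C\Delta$.
- For $d=2$ and $j=0$, $\Gamma\le C$.
- For $d=2$ and $j\ge1$, Cauchy–Schwarz gives $\Gamma\le C\sqrt{\Delta w_1}/M=o(1)$.
- For $d\ge3$, $\Gamma\le Cw_1^{d-2}M^{1-d}=o(1)$.

Every pattern thus contributes $O(1)$. It contributes $o(1)$ unless $H$ is a path and all the $P_a$ equal $H$.

Let $T_j=\sum_PY_P^j$. A joint moment of the $T_j$ factorizes over node-disjoint clusters, and only clusters consisting of one repeated path survive. The disjointness of different clusters can be dropped at a cost $o(1)$. To see this, apply the same estimate to their union taken as a multigraph, in which a shared node is of the third or fourth kind. The joint cumulant of $T_{j_1},\dots,T_{j_l}$ is therefore $\sum_P\langle Y_P^n\rangle+o(1)$, where $n=j_1+\dots+j_l$.

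This sum is zero for $n=1$. For $n\ge2$ it tends to $\int x^{n-2}\mu^k(dx)$. For $n=2$ this is the definition of $\mu^k$. For $n\ge3$ and $M\to\infty$, both expressions vanish because $\max\beta_P\to0$. For $n\ge3$ and bounded $M$, we have $w_1\to0$, so $\langle\chi_P^n\rangle=(1+o(1))\langle\chi_P^2\rangle$.

To identify the limit, put $\sigma_0^2=\mu^k(\{0\})$. Let $G$ be a centered Gaussian of variance $\sigma_0^2$. Let $\{x\}$ be an independent Poisson process on $(0,1/2]$ with intensity $x^{-2}\mu^k(dx)$. The limiting cumulants are those of
$$T_1=G+\text{(compensated sum of the }x),\qquad T_2=\sigma_0^2+\sum x^2,\qquad T_j=\sum x^j\quad(j\ge3).$$
These variables have finite exponential moments, so the $T_j$ converge jointly in law.

Let $e_m$ be the $m$th elementary symmetric polynomial in the $Y_P$. Every term of $\langle(e_m-U_m)^2\rangle$ contains a cluster with two different paths, so this mean tends to zero. By Newton's identities, $e_m$ is the coefficient of $z^m$ in $\exp\sum_j(-1)^{j-1}z^jT_j/j$. Hence the $U_m$ converge jointly in law to the Taylor coefficients of the entire function
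$$\Phi_k(z)=e^{zT_1-z^2\sigma_0^2/2}\prod_x(1+zx)e^{-zx}.$$

By Fatou's lemma the $m$th coefficient has second moment at most $C^m/m!$, uniformly in $k$. The coefficients with $m>k$ are therefore negligible as $k\to\infty$. The exponential formula for Poisson processes shows that $\ln\Phi_k(1)$ has the characteristic function (20) below, with $\mu^k$ in place of $\mu$. Letting $k\to\infty$ and using (19) gives the limit law.

**Theorem 3.** *Assume (A1)–(A3), (B) and $\Delta=O(1)$. If $\mu_N\to\mu$ weakly, then $W$ converges in law to a positive variable $W_\infty$ with*
$$\ln\langle W_\infty^{i\zeta}\rangle=\int\frac{(1+x)^{i\zeta}-1-i\zeta x}{x^2}\,\mu(dx),\qquad\zeta\in\mathbb R, \tag{20}$$
*where the integrand is extended to $x=0$ by continuity.*

Every subsequence has a further subsequence along which $\mu_N$ converges. If $\mu=\sigma^2\delta_0$, then $\ln W_\infty$ is normal with mean $-\sigma^2/2$ and variance $\sigma^2$. Otherwise it is not normal, by uniqueness of the Lévy–Khintchine representation.

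### E. Small loops

Let $\Lambda_0$ be the largest eigenvalue of $r$. Suppose that $L\to\infty$ and $L^2\sum_vw_v^4=o(M_0^2)$. By Cauchy–Schwarz, $M\sim M_0$ and $\Delta\le L\sum_vw_v^3/M^2\to0$.

Closed walks of length $L$ have total weight $\mathrm{tr}\,r^L=\Lambda_0^L(1+O(\delta^L))$. Those with a repeated node carry a fraction $O(L^2\sum_vw_v^4/M_0^2)$ of it. Theorem 1 then gives
$$\mathcal N_L\big/(\Lambda_0^L/2L)\to1\quad\text{in probability}.$$
In this range the small-loop formula of Ref. [2] holds for a single typical network.

## IV. APPLICATION TO SCALE-FREE NETWORKS

Fix $\gamma>2$, and put $b=1/(\gamma-1)$ and $n_0=N^{(3-\gamma)/2}$.

### A. Bounded correlations

Let $\theta$ satisfy (A1), and let
$$q_v\asymp\Big(\frac N{v+n_0}\Big)^b,\qquad\text{that is,}\qquad w_v\asymp\Big(\frac{n_0}{v+n_0}\Big)^b . \tag{21}$$
This is a power law with the natural cutoff for $\gamma\ge3$ and the structural cutoff for $\gamma<3$. For $\gamma>3$ we assume that $L\to\infty$ and that $\Lambda_0$ is at least a fixed constant greater than one. We take $L\le\varepsilon N$, with $\varepsilon$ a small constant.

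Condition (A2) is clear. For $\gamma\le3$, (A3) holds with $f=w$, because $M$ is large when $\varepsilon$ is small. For $\gamma>3$, take $f$ to be the maximal eigenvector of $r$. Deleting $L$ nodes removes only a fraction $O(\varepsilon^{1-2b})$ of $\sum_jr_{ij}f_j$, so (A3) holds after enlarging $K$.

For $\gamma<3$ and $L\le n_0$, we have $M\asymp n_0$ and $\hat p_v\asymp Lw_v^2/n_0$. Hence $\Delta\asymp L/n_0$.

In the remaining cases, $\hat p_v\asymp1$ up to an index $v_1$, and $\hat p_v\asymp Lw_v^2/M$ beyond it. Summing (21) gives:

- for $\gamma<3$ and $L\ge n_0$: $M\asymp Lw_L^2$ and $v_1=L$;
- for $\gamma=3$: $M\asymp\ln(N/L)$ and $v_1=L/M$;
- for $\gamma>3$: $M\asymp1$ and $v_1=n_0L^{(\gamma-1)/2}$.

In these cases
$$\Delta\asymp\frac1L\sum_{v\le v_1}\frac1{w_v}+\frac L{M^2}\sum_{v>v_1}w_v^3 .$$
For $\gamma<4$ and $v_1\ge1$, the terms with $v\asymp v_1$ dominate, and $\Delta\asymp v_1/\sqrt{LM}$. For $3\le\gamma<4$ and $v_1<1$, we have $L\ll L^*$ and $\Delta\le Cw_1/M\to0$. For $\gamma=4$ the second sum gives $\Delta\asymp L\ln(N/L)/\sqrt N$. For $\gamma>4$ it gives $\Delta\asymp L/\sqrt N$. These are the entries of Table I.

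For $L\asymp L^*$, condition (B) holds and Theorem 3 applies. There are three cases.

If $\gamma\le3$, then $\Lambda\to\infty$. Hence $\max\beta_P\to0$, and by (18) only single links contribute. So $W$ is asymptotically log-normal, with
$$\sigma^2=\frac2{\Lambda^2}\sum_{i\ne j}h_i^2h_j^2\,r_{ij}(1-r_{ij}).$$

If $\gamma\ge4$, fix $\eta>0$. A path with $\beta_P\ge\eta$ has $h_s,h_t\ge\eta$, and only $O(v_1)$ nodes satisfy this. By (18) and $h_v^2S_v\le1$,
$$\mu_N([\eta,1/2])=O(v_1^2/L)=O(L^{\gamma-2}N^{3-\gamma})\to0 .$$
So $W$ is again asymptotically log-normal, with $\sigma^2$ the total mass of $\mu_N$.

If $3<\gamma<4$, the nodes with index between $v_1$ and $2v_1$ have $h_v\asymp1$. The links among them put a mass of order $v_1^2/L\asymp1$ at values $\beta_P\ge c$. No limit is log-normal.

**Theorem 4.** *In the ensemble (21), with $L^*$ as in Table I, $W\to1$ in probability if and only if $L\ll L^*$. If $L\gg L^*$, then $W\to0$ in probability. The second moment $\langle W^2\rangle$ is bounded if and only if $L=O(L^*)$. For $L\asymp L^*$ every subsequential limit of $W$ is nondegenerate, and it is log-normal exactly when $\gamma\notin(3,4)$.*

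### B. The uncorrelated case

For $3<\gamma<4$ the limit can be made explicit. Take $q_v=q_{\min}(N/v)^b$ and $r_{ij}=q_iq_j/\langle q\rangle N$. Here $\Lambda_0$ denotes the limit of $\langle q^2\rangle/\langle q\rangle$, assumed greater than one. Let $L^{\gamma-2}N^{3-\gamma}\to\tau\in(0,\infty)$.

Since $\sum_vw_v^2p_v\le\sum_{v\le L}w_v^2\to0$, Eq. (13) gives $\Lambda\to\Lambda_0$ and $S_v^2\sim Lq_v^2/N\langle q^2\rangle$. The number of nodes with $S_v>x$ is therefore asymptotic to
$$\sqrt{\tau L}\,\Big(\frac{\gamma-3}{\gamma-1}\Big)^{(\gamma-1)/2}x^{1-\gamma}.$$
Paths of fixed length $k$ between $s$ and $t$ have total weight asymptotic to $\Lambda_0^kS_sS_t/L$. All but a vanishing fraction of this weight has $g_v\to1$ at the interior nodes.

The sums in (17) thus become Riemann sums, dominated by (18). With $\psi(x)=(1+x)^{i\zeta}-1-i\zeta x$, we obtain
$$\ln\langle W_\infty^{i\zeta}\rangle=\frac{\tau(\gamma-3)^{\gamma-1}}{2(\gamma-1)^{\gamma-3}}\sum_{k\ge1}\Lambda_0^k\int_0^\infty\!\!\int_0^\infty\psi\Big(\frac{2\Lambda_0^{-k}xy}{(1+x^2)(1+y^2)}\Big)\frac{dx\,dy}{(xy)^{\gamma-1}} .$$
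The $k$th term describes the paths of length $k$ between two hubs. There is no Gaussian part.

### C. The natural cutoff

For $2<\gamma<3$, the natural cutoff forces correlations that violate (A1). The threshold is nevertheless unchanged. Round $n_0$ to an integer, put $w_v=(n_0/v)^b$, and assume
$$r_{ij}\asymp\min(1,w_iw_j),\qquad1-r_{ij}\le K/(w_iw_j). \tag{22}$$
This includes $r_{ij}=\min(1,x)$, $1-e^{-x}$ and $x/(1+x)$, with $x=\theta_{ij}w_iw_j$ and $\theta_{ij}\asymp1$. In particular it includes the static ensemble considered in Ref. [2]. Equation (7) still holds, and so does (9) when only links with $r_e\le1/2$ are thinned.

*Short loops.* Let $L\le n_0/5$. Let $P$ be a component of a forest $F$, with $k$ links and ends $s<t$. We claim that
$$\pi(F)\prod_{e\in P}\frac{1-r_e}{r_e}\le\frac{CL}{n_0^2}\,2^{-k}\,\pi(F\setminus P). \tag{23}$$

In a loop containing $F$, we replace some nodes of $P$ by unused nodes. The new loop still contains $F\setminus P$. In each case below, the new path has links of probability at least $c$, and its weight factor is large enough that
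$$r(\text{new loop})\ge C^{-k}\,r(\text{old loop})\prod_{e\in P}\frac{1-r_e}{r_e}.$$
It then remains to count choices and preimages. A new loop has at most $2L$ preimages, and at most 2 if an end of $P$ is kept.

For $k=1$, put $\bar s=\min(s,n_0)$. Replace $t$ by an unused $t'\le n_0^2/\bar s$, so that $w_{t'}\ge1/w_{\bar s}$. Keep $s$ if $\bar s\le4L$, and otherwise replace it by an unused node $s'\le\bar s$. The outer link at $s$ loses at most a constant factor. The outer link at $t$ is multiplied by at least
$$c\min(1,1/w_sw_t)\ge c'(1-r_{st}).$$
There are at least $cn_0^2/L$ choices if $s$ is kept, and at least $cn_0^2$ otherwise.

For $k=2$, put $\bar t=\min(t,n_0)$. Replace the middle node by an unused node of index at most $n_0^2/\bar t$. If $\bar t\le4L$, keep both ends, which leaves at least $cn_0^2/L$ choices. Otherwise replace $t$ by an unused $t'\le\bar t$, and, if $s>n_0$, replace $s$ by an unused $s'\le n_0$. This leaves at least $cn_0^2$ choices.

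For $k\ge3$, replace every interior node, and every end of index above $n_0$, by unused nodes of index at most $n_0$. There are at least $(n_0/2)^{k-1}$ choices.

For $k\ge2$ the weights of the ends do not decrease, so the outer links lose only constant factors. Double counting now gives (23) in all cases, for large $N$.

Iterating (23) and summing over sets of slots, as in (8), gives
$$\langle W^2\rangle\le e^{CL^2/n_0^2}+1/\langle\mathcal N_L\rangle .$$
Loops on the first $n_0$ nodes show that $\langle\mathcal N_L\rangle\ge(cn_0)^L/2L\to\infty$.

*Long loops.* Let $Cn_0\le L\le N/4$, with $C$ large. Nodes of index above $L/10$ are then linked with probability $r_{ij}\asymp w_iw_j$, which is at most $1/2$. Put $H=\{v:L/10<v\le aL\}$, and thin the links inside $H$ by a factor $1-\epsilon$, with $\epsilon\le1/2$.

Under any $\pi_u$, condition on all positions but one, and suppose that both of its neighbours have index above $L/10$. This position carries an index above $aL$ with probability at most
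$$CM_{\lfloor aL\rfloor}/M_{2L}\le Ca^{1-2b}.$$
Fix $a$ so that this is at most $1/20$.

At most $L/5$ links of the loop touch a node of index at most $L/10$. At most $L/5$ further links touch a neighbour of such a node. On average, at most $L/10$ of the remaining links touch an index above $aL$. So the mean number of links of the loop inside $H$ is at least $L/2$.

The link probabilities inside $H$ sum to at most $CL^2w_L^2$. Equation (9) therefore gives
$$2\ln\langle\sqrt W\rangle\le-\epsilon L/2+C\epsilon^2L^2w_L^2 .$$
Since $Lw_L^2\ge c$, we may take $\epsilon=\eta/(Lw_L^2)$ with $\eta$ a small constant. This yields the last result.

**Theorem 5.** *Let $2<\gamma<3$ and assume (22). If $3\le L\ll N^{(3-\gamma)/2}$, then $W\to1$ in mean square. If $N^{(3-\gamma)/2}\ll L\le N/4$, then*
$$\langle\sqrt W\rangle\le\exp\big[-c(L/n_0)^{2/(\gamma-1)}\big],$$
*and $W\to0$ in probability.*

## V. CONCLUSIONS

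The average number of loops describes a typical correlated network exactly when $\Delta\to0$, provided that the average diverges. For $\gamma<3$ this confirms the expectation of Ref. [2] for small loops and fixes its range. With either cutoff, the threshold length is the number of nodes whose degree is of order $\sqrt N$. The threshold is not monotone in $\gamma$, and it drops to $\ln^3N$ at $\gamma=3$.

At the threshold, the saddle point that governs the average also determines the whole distribution. For $3<\gamma<4$ that distribution is not log-normal. Since $W$ is the likelihood ratio for planting a loop drawn from $\pi$, these results also give the detection threshold for such a loop in a heterogeneous network.

We have not obtained the limit law for $\gamma<3$ with the natural cutoff. For $L\gg L^*$ we have only an upper bound on the typical value of $W$, and our results do not extend to Hamilton cycles.

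## References

[1] G. Bianconi and M. Marsili, *Loops of any size and Hamilton cycles in random scale-free networks*, J. Stat. Mech. (2005) P06005.

[2] G. Bianconi and M. Marsili, *Effect of degree correlations on the loop structure of scale-free networks*, Phys. Rev. E **73**, 066127 (2006).

[3] B. Bollobás, S. Janson and O. Riordan, *The phase transition in inhomogeneous random graphs*, Random Struct. Algorithms **31**, 3 (2007), Sec. 17.

[4] S. G. Bobkov, M. A. Danshina and V. V. Ulyanov, arXiv:2101.06431; M. Lienau, arXiv:2405.08708.

[5] A. J. E. M. Janssen, J. S. H. van Leeuwaarden and S. Shneer, *Counting cliques and cycles in scale-free inhomogeneous random graphs*, J. Stat. Phys. **175**, 161 (2019).

[6] E. Marinari and G. Semerjian, *On the number of circuits in random graphs*, J. Stat. Mech. (2006) P06019.

[7] S. Janson, *The numbers of spanning trees, Hamilton cycles and perfect matchings in a random graph*, Combin. Probab. Comput. **3**, 97 (1994).

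[8] P. Gao, *Distributions of sparse spanning subgraphs in random graphs*, arXiv:1105.5913.

[9] L. Massoulié, L. Stephan and D. Towsley, *Planting trees in graphs, and finding them back*, COLT 2019, arXiv:1811.01800.

[10] B. Derrida, G. Giacomin, H. Lacoin and F. L. Toninelli, *Fractional moment bounds and disorder relevance for pinning models*, Commun. Math. Phys. **287**, 867 (2009).

[11] H. Lacoin, *Non-coincidence of quenched and annealed connective constants on the supercritical planar percolation cluster*, arXiv:1203.6051.

[12] X. X. Nguyen and H. Zessin, *Integral and differential characterizations of the Gibbs process*, Math. Nachr. **88**, 105 (1979).
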